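\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\bigskip\noindent{\large\bf #1}\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small{\bf Partial Differential Equations}/{\it \'Equations aux d\'eriv\'ees partielles}}

\bigskip
\noindent{\LARGE\bf Fronts from infinity and the classification of positive solutions under degenerate absorption}

\bigskip
\begin{quotation}\footnotesize
{\bf Abstract.} We classify all nonnegative solutions of (E) $\partial_tu-\Delta u+h(t)u^q=0$ in $\R^N\times(0,\infty)$, $q>1$, when $h(t)=e^{-\omega(t)/t}$ and $\int_0^1\sqrt{\omega(t)}\,t^{-1}dt=\infty$. Apart from the maximal solution, they are in one-to-one correspondence with pairs $(\mu,d)$. The Radon measure $\mu$ is the initial trace. The function $d$ is $+\infty$ or a concave entire solution of $|\nabla d|=1$, and it locates a front arriving from infinity. The only constraint is an explicit inequality $d\le d_\mu$. We deduce the exact growth condition for solvability of the Cauchy problem, and that a solvable problem has infinitely many nonnegative solutions, even with zero data. The results also cover convex absorptions such as $h(t)(e^u-1)$.
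\end{quotation}

\noindent{\large\bf Fronts venus de l'infini et classification des solutions positives avec absorption d\'eg\'en\'er\'ee}
\begin{quotation}\footnotesize
{\bf R\'esum\'e.} Nous classifions les solutions positives de (E) lorsque $h(t)=e^{-\omega(t)/t}$ et $\int_0^1\sqrt{\omega(t)}\,t^{-1}dt=\infty$. Hormis la solution maximale, chacune est d\'etermin\'ee par sa trace initiale et par une solution concave de l'\'equation eikonale, qui rep\`ere un front venu de l'infini.
\end{quotation}

\head{Version fran\c caise abr\'eg\'ee}

Notons $U$ la solution maximale de (E), $\Lambda$ la plus grande minorante convexe de $\ln U$ sur $]0,1]$, et $R(t)=2\int_t^1\sqrt{-\Lambda'}$. La condition de Dini est en d\'efaut exactement lorsque $R(0+)=\infty$. Dans ce cas, sous l'hypoth\`ese \eqref{H}, toute solution $u\ne U$ a pour trace initiale une mesure de Radon $\mu$, et la limite
$$d(x)=\lim_{t\to0}\Big(\dist\big(x,\{u(\cdot,t)\ge\tfrac12e^{\Lambda(t)}\}\big)-R(t)\Big)$$
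existe. Elle vaut $+\infty$, ou bien elle est concave avec $|\nabla d|=1$ presque partout. Le couple $(\mu,d)$ d\'etermine $u$, et les couples possibles sont ceux qui v\'erifient $d\le d_\mu$, o\`u $d_\mu$ est donn\'ee par \eqref{dmu}.

\head{Main results}

Let $h$ be positive and continuous on $(0,\infty)$ and integrable near $0$. By a solution we mean a nonnegative continuous function satisfying
\begin{equation}\label{E}
\partial_tu-\Delta u+h(t)g(u)=0\quad\text{in }Q=\R^N\times(0,\infty)
\end{equation}
in the sense of distributions, with no growth restriction. The function $g$ is convex on $[0,\infty)$ and positive on $(0,\infty)$, $g(0)=0$, and for some $\gamma>0$ the function $r^{-1-\gamma}g(r)$ is nondecreasing for large $r$. The models are $r^q$ with $q>1$, and $e^r-1$. Every solution lies below the flat solution $U(t)$ defined by
\begin{equation}\label{U}
J(U(t))=H(t),\qquad J(r)=\int_r^\infty\frac{ds}{g(s)},\qquad H(t)=\int_0^th(s)\,ds.
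\end{equation}

For $g=r^q$, $h=t^\beta$ and $q<1+2(1+\beta)/N$, the initial trace is a bijection between solutions and outer regular Borel measures \cite{MV1,AV}. Marcus and V\'eron \cite{MV2} discovered that this picture breaks down for $h=e^{-\sigma/t}$: the solutions with data $k\delta_0$ increase to $U$ as $k\to\infty$ (\emph{complete initial blow-up}). Shishkov and V\'eron \cite{SV1,SV2} proved that for $h=e^{-\omega(t)/t}$ the singularity stays at the origin if $\int_0^1\sqrt{\omega(t)}\,t^{-1}dt<\infty$, and they treated exponential absorption too. A sharp Dini condition for a coefficient $h(x)$ is in \cite{MS}.

These papers leave open what the solutions are once complete blow-up occurs, which data are admissible, and whether the data determine the solution. We answer these three questions. We assume that, for some $\alpha,\kappa>0$ and all small $t$,
\begin{equation}\label{H}
L(t):=\ln U(t)\ge t^{-\alpha},\qquad a(t):=-L'(t)\le t^{-\kappa},
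\end{equation}
and we consider the case
\begin{equation}\label{Dini}
\int_0\sqrt{L(t)/t}\;dt=\infty .
\end{equation}
No monotonicity of $h$ is required. Condition \eqref{H} holds for the two families of \cite{SV1,SV2},
\begin{equation}\label{ex}
g=r^q,\ \ h=e^{-\omega(t)/t}\qquad\text{and}\qquad g=e^r-1,\ \ h=e^{-e^{\omega(t)/t}},
\end{equation}
where $h$ and $\omega$ are nondecreasing and $\omega(t)\ge ct^\beta$ near $0$ for some $\beta<1$. For them, \eqref{Dini} means $\int_0^1\sqrt{\omega(t)}\,t^{-1}dt=\infty$.

Let $\Lambda$ be the greatest convex minorant of $L$ on $(0,1]$, and set
$$p=\sqrt{-\Lambda'},\qquad R(t)=2\int_t^1p(s)\,ds,\qquad F_t(u)=\{x:\ u(x,t)\ge\tfrac12e^{\Lambda(t)}\}.$$
If $L$ is convex, then $F_t(u)=\{u(\cdot,t)\ge U(t)/2\}$. We shall see that the boundary of $F_t(u)$ advances with speed $2p$, and that \eqref{Dini} is equivalent to $R(0+)=\infty$. Under \eqref{Dini} a front can therefore come in from infinity in finite time. Its position is recorded by the \emph{front function}
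\begin{equation}\label{d}
d[u](x)=\lim_{t\to0}\big(\dist(x,F_t(u))-R(t)\big),\qquad \dist(x,\emptyset)=+\infty .
\end{equation}

Let $\D$ consist of the constant $+\infty$ and of the concave functions $d:\R^N\to\R$ with $|\nabla d|=1$ a.e. A real function $d$ belongs to $\D$ if and only if for every $x$ there is a unit vector $e$ such that
\begin{equation}\label{supp}
d(x+y)\le d(x)-e\cdot y\qquad\forall y\in\R^N .
\end{equation}
Thus $\D$ consists of the infima $\inf_{|e|=1}(b(e)-e\cdot x)$, with $b$ bounded below and possibly infinite. It has two parameters if $N=1$ and is infinite dimensional if $N\ge2$.

Finally, define an increasing function $\Theta$ by
\begin{equation}\label{Theta}
\Theta\big(\Lambda(t)+tp(t)^2\big)=R(t)+2tp(t),\qquad 0<t\le\tfrac12,
\end{equation}
extended by a constant to smaller arguments. For a nonnegative Radon measure $\mu$, put
\begin{equation}\label{dmu}
d_\mu(x)=\liminf_{\rho\to\infty}\Big(\rho-\Theta\big(\ln\mu(B_\rho(x))\big)\Big)\in[-\infty,+\infty].
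\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{H} and \eqref{Dini}.

\noindent(I) If $u\neq U$ is a solution, then $u(\cdot,t)$ converges vaguely to a Radon measure $\mu[u]$ as $t\to0$. The limit \eqref{d} exists, and $d[u]\in\D$.

\noindent(II) Two solutions $u_1,u_2\ne U$ satisfy $u_1\le u_2$ if and only if $\mu[u_1]\le\mu[u_2]$ and $d[u_1]\ge d[u_2]$.

\noindent(III) The map $u\mapsto(\mu[u],d[u])$ is a bijection from the set of solutions other than $U$ onto the set of pairs $(\mu,d)$, where $\mu$ is a nonnegative Radon measure, $d\in\D$ and $d\le d_\mu$.
\end{theorem}

Part (I) implies complete initial blow-up under \eqref{Dini}. The classification is given by (II) and (III), and it has the following consequences for the Cauchy problem.

\begin{theorem}\label{T2}
Assume \eqref{H}.

\noindent(I) If the integral in \eqref{Dini} converges, then $0$ is the only solution which tends to $0$ locally uniformly as $t\to0$.

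\noindent(II) If \eqref{Dini} holds, the solutions with zero initial trace form a family $\{v_d\}_{d\in\D}$ with $d[v_d]=d$, and they all tend to $0$ locally uniformly as $t\to0$. A nonnegative Radon measure $\mu$ is the initial trace of a solution if and only if
$$\sup_{\rho>0}\Big(\Theta\big(\ln\mu(B_\rho(0))\big)-\rho\Big)<\infty,$$
and it is then the initial trace of infinitely many solutions.
\end{theorem}

\begin{corollary}\label{C3}
Let $g=r^q$, $h=e^{-\sigma/t}$ and $c=2\sqrt{\sigma/(q-1)}$. Then $R(t)+c\ln t$ has a finite limit as $t\to0$. A measure $\mu$ is an initial trace if and only if $\mu(B_\rho(0))\le\exp(Ce^{\rho/c})$ for some $C$ and all $\rho>0$.
\end{corollary}

The closest results we know concern other equations. For autonomous, weakly superlinear absorption, the dichotomy for the trace and examples of non-uniqueness are in \cite{NV}, and restrictions on the initial growth are in \cite{SV3}. Non-uniqueness for coefficients decaying rapidly in $x$ is in \cite{EP}. These papers do not classify the solutions.

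When $g=r^q$, the quotient $z=u/U$ solves the Fisher--KPP equation $\partial_tz-\Delta z=a(t)(z-z^q)$. For constant $a$ and $t\in\R$, its entire solutions are described by superpositions of travelling waves \cite{HN,GWZ}. Here $a$ blows up at a finite initial time, and the data at infinity are a solution of the eikonal equation instead of a measure. The choice of $\Lambda$ and $R$ is guided by the geometric optics of KPP fronts \cite{Fr,ES,FZ}. The convexity argument which ends the proof of Theorem \ref{T1}(II) is adapted from Marcus and V\'eron \cite{MV0}. We do not treat the porous medium equation.

\head{Proofs}

\step{Preliminaries}
We write $P_t$ for the heat semigroup. Sub- and supersolutions, and sub- and supercaloric functions, are continuous, and the inequalities hold in the sense of distributions. We use the following standard facts (see \cite{Do} for the heat equation).

A continuous $w\ge0$ which is subcaloric on $\{w>0\}$ is subcaloric. In particular $(u-v)_+$ is subcaloric if $u$ is a subsolution and $v$ a supersolution, which gives the comparison principle for bounded subsolutions. Since $g$ is convex, sums of supersolutions and their multiples by constants $\ge1$ are supersolutions. Likewise, multiples of subsolutions by constants in $[0,1]$ are subsolutions.

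To see that $u\le U$, compare $u$ on $B_n\times(s,T)$ with the sum of two functions: the flat solution blowing up at time $s$, and the Keller--Osserman large solution of $\Delta W=(\min_{[s,T]}h)\,g(W)$ in $B_n$. Then let $n\to\infty$ and $s\to0$. The set of solutions is therefore compact for locally uniform convergence. We denote by $S_s[f]$ the solution for $t\ge s$ with bounded datum $f\geq 0$ at time $s$. Letting $s\to0$ produces a solution between any ordered pair of a subsolution $\le U$ and a supersolution.

Put $A(t,r)=h(t)g(r)/r$. It is nondecreasing in $r$, and $A(t,U)=a$. Hence $u/U$ is supercaloric for every solution $u$. For a fixed large $r_0$ and $r\le U(t)$, $t$ small, we have $A(t,r)\le a(t)(\max(r,r_0)/U(t))^\gamma$. By \eqref{H}, for every $\beta>0$,
\begin{equation}\label{A}
A(t,r)\le1\quad\text{if } r\le U(t)e^{-t^{-\beta}}\text{ and $t$ is small.}
\end{equation}

The function $\Lambda$ is $C^1$ and nonincreasing. It is affine on each component of the complement of the \emph{contact set} $\mathcal C=\{\Lambda=L\}$. So $p$ is continuous and nonincreasing, and the measure $dp$ is carried by $\mathcal C$. Since $\Lambda\ge t^{-\alpha}-C$, the set $\mathcal C$ accumulates at $0$. Convexity gives $tp(t)^2\le2L(t/2)$ for small $t$, and $\Lambda(t)\le\Lambda(\frac12)+\frac12p(t)^2$. After decreasing $\alpha$ and increasing $\kappa$, we may thus assume that $\alpha<1<\kappa$ and that, for small $t$,
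\begin{equation}\label{poly}
t^{-\alpha}\le\Lambda\le L\le t^{-\kappa},\qquad \Lambda\le p^2\le t^{-\kappa},\qquad a\le t^{-\kappa},\qquad R\le2p .
\end{equation}

The differentials of the two expressions in \eqref{Theta} are $2tp\,dp$ and $2t\,dp$. Hence $\Theta$ is well defined, continuous and increasing.

Let us check that \eqref{Dini} is equivalent to $R(0+)=\infty$. One implication follows from $tp(t)^2\le2L(t/2)$. For the other, let $t_-$ be the last contact time $\le t$. Then $L(t)\le\Lambda(t_-)\le\Lambda(t)+tp(t)^2$. Moreover, with $p=0$ on $[1,\infty)$,
$$\sqrt{\Lambda(t)-\Lambda(1)}\le\sum_{j\ge0}\sqrt{2^jt}\;p(2^jt).$$
Dividing by $\sqrt t$ and integrating, we see that $\int_0^1p<\infty$ implies $\int_0\sqrt{L/t}<\infty$.

From now on \eqref{Dini} is assumed, except in the proof of Theorem \ref{T2}(I).

\step{The front of a solution}
We first show that a single large value of $u$ travels at the full speed, with a loss of distance which tends to $0$.

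\begin{lemma}\label{L4}
Let $\beta>0$ and $k\in\{1,4\}$. There are $\tau,C>0$ with the following property. Let $0<s<t_1\le\tau$, and let $\psi\in C^1[s,t_1]$ satisfy
$$t^{-\beta}\le\psi(t)\le L(t),\qquad 0\le-\psi'(t)\le t^{-\kappa}.$$
Let $u\le U$ be a solution, defined at least for $t\ge s-s^{\kappa+1}$, such that $\ln u(x_0,s)\ge\psi(s)-k\psi(s)^{1/4}$. Then
$$\ln u(x,t_1)\ge\psi(t_1)-(k+3)\psi(t_1)^{1/4}\quad\text{if}\quad|x-x_0|\le2\int_s^{t_1}\sqrt{-\psi'}\,dt-Ct_1^{1/4}.$$
\end{lemma}

\begin{proof}
Put $\theta_0=s^{\kappa+1}$ and $s'=s+\theta_0$. Since $2\int_s^{s'}\sqrt{-\psi'}\le2s$, we may assume $s'<t_1$. Let $f=u(\cdot,s-\theta_0)$. As $u$ is subcaloric, $u(x_0,s)\le P_{\theta_0}f(x_0)$. As $u/U$ is supercaloric and $a\le t^{-\kappa}$, we have $u(\cdot,s')\ge\frac12P_{2\theta_0}f$. Comparing the two heat kernels gives
\begin{equation}\label{har}
u(x,s')\ge2^{-1-N/2}\,u(x_0,s)\,e^{-|x-x_0|^2/4\theta_0}.
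\end{equation}

Set $\lambda=\psi-(k+2)\psi^{1/4}$ and $\tilde p=\sqrt{-\lambda'}$. On $[s',t_1]$ let $\theta$ solve
$$\theta'=\frac{N}{N+2\theta\tilde p^2},\qquad\theta(s')=\theta_0 .$$
Let $y(t)$ be a $C^1$ curve with $y(s')=x_0$ and $|y'|\le2\tilde p(1-\theta')$, and consider
$$w(x,t)=e^{-t}\theta^{-N/2}\exp\Big(\lambda(t)-\frac{|x-y(t)|^2}{4\theta}\Big).$$
With $z=|x-y(t)|/2\theta$ we find
$$\frac{\partial_tw-\Delta w+w}{w}\le\frac{N(1-\theta')}{2\theta}-\tilde p^2+(1-\theta')(2\tilde pz-z^2)\le\frac{N(1-\theta')}{2\theta}-\theta'\tilde p^2=0 .$$

We have $\theta\le t$ and $\theta'\ge t^\kappa/3$, so $\theta\ge ct^{\kappa+1}$. If $\tau$ is small, it follows that $1\le\theta^{-N/2}\le e^{\psi^{1/4}}$, and so
$$w\le\exp\big(\psi-(k+1)\psi^{1/4}\big)\,e^{-|x-y|^2/4\theta}.$$
By \eqref{A}, $w$ is a subsolution of \eqref{E}. By \eqref{har}, $w\le u$ at time $s'$. Hence the required lower bound holds at the point $y(t_1)$.

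The point $y(t_1)$ can be any point within distance $2\int_{s'}^{t_1}\tilde p(1-\theta')\,dt$ of $x_0$. It remains to estimate this integral. By the Cauchy--Schwarz inequality,
$$\int_{s'}^{t_1}\big(\sqrt{-\psi'}-\tilde p\big)dt\le2\int_{s'}^{t_1}\sqrt{-\psi'}\,\psi^{-3/4}dt\le C\sqrt{t_1}.$$
Also $(\tilde p\,\theta')^2\le N\theta'/2\theta$. The integral of $\tilde p\,\theta'$ over $[T/2,T]\cap[s',t_1]$ is therefore at most $C\sqrt{T\ln(1/T)}$. Summing over $T=2^{-j}t_1$ gives $\int_{s'}^{t_1}\tilde p\,\theta'\le Ct_1^{1/4}$.
\end{proof}

For small $t$, the set $F_t(u)$ is contained in
$$G_t(u)=\{x:\ \ln u(x,t)\ge\Lambda(t)-4\Lambda(t)^{1/4}\}.$$
By \eqref{A}, $A(t,u)\le1$ outside $G_t(u)$.

\begin{lemma}\label{L5}
There are $\tau>0$ and a function $\eta(t)=Ct^{\alpha/4}$ with the following property. Let $s<t\le\tau$, and let $u\le U$ be a solution defined at least from time $s-s^{\kappa+1}$ on. If $x_0\in G_s(u)$, then $F_t(u)$ contains every $x$ with $|x-x_0|\le R(s)-R(t)-\eta(t)$.
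\end{lemma}

\begin{proof}
Define $t'<t$ by $\Lambda(t')-8\Lambda(t')^{1/4}=\Lambda(t)$. Then $\Lambda(t')\le2\Lambda(t)$, and by \eqref{poly}
$$R(t')-R(t)\le\frac2{p(t)}\int_{t'}^tp^2=\frac{16\Lambda(t')^{1/4}}{p(t)}\le Ct^{\alpha/4}.$$
So we may assume $s<t'$. Lemma \ref{L4} with $\psi=\Lambda$ and $k=4$ gives
$$u(\cdot,t')\ge M:=e^{\Lambda(t)+\Lambda(t')^{1/4}}$$
on the ball $B$ with centre $x_0$ and radius $R(s)-R(t')-Ct^{1/4}$.

Let $\Phi$ be the flat solution with $\Phi(t')=M$. Its product with the heat extension of $1_B$ is a subsolution, so $u(\cdot,t)\ge\Phi(t)P_{t-t'}1_B$. The assumption on $g$ gives $J(Kr)\le K^{-\gamma}J(r)$ for $K\ge1$ and large $r$. Hence, for small $t$,
$$J(\Phi(t))\le J(M)+J(U(t))\le\big(1+e^{-\gamma\Lambda(t')^{1/4}}\big)J(e^{\Lambda(t)})\le J(\tfrac34e^{\Lambda(t)}).$$
Thus $\Phi(t)\ge\frac34e^{\Lambda(t)}$. Finally, $P_{t-t'}1_B(x)\ge\frac34$ when $B_{t^{1/4}}(x)\subset B$ and $t$ is small.
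\end{proof}

\begin{lemma}\label{L6}
For every solution $u$, the limit \eqref{d} exists in $[-\infty,\infty]$ and is unchanged if $F_t$ is replaced by $G_t$. If $u=U$ it is $-\infty$, and otherwise it belongs to $\D$. Moreover,
\begin{equation}\label{low}
\dist(x,F_t(u))\le\big(d[u](x)+R(t)+\eta(t)\big)_+\qquad\forall x\in\R^N,\ t\le\tau .
\end{equation}
If $u,u_1,u_2$ are solutions and $u\le C(u_1+u_2)$, then $d[u]\ge\min(d[u_1],d[u_2])$.
\end{lemma}

\begin{proof}
Let $d(x)=\liminf_{s\to0}(\dist(x,G_s(u))-R(s))$. This function is identically $+\infty$, identically $-\infty$, or finite and $1$-Lipschitz. Since $R(s)\to\infty$, Lemma \ref{L5} gives \eqref{low} with $d$ in place of $d[u]$.

If $d=-\infty$, then $u(\cdot,t)\ge\frac12e^{\Lambda(t)}$ on $\R^N$ for all small $t$. Comparison with flat solutions gives $u=U$. In that case, and when $d=+\infty$, the assertions about the limit are clear.

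If $d$ is finite, \eqref{low} and the inclusion $F_t\subset G_t$ show that both limits exist and equal $d$. Fix $x$, and let $x_t$ be a point of $F_t(u)$ nearest to $x$. Then $|x_t|\to\infty$, and $(x_t-x)/|x_t-x|\to e$ along a sequence. Along it, $|x+y-x_t|-|x-x_t|\to-e\cdot y$, which proves \eqref{supp}.

The last assertion follows from the inclusion $F_t(u)\subset G_t(u_1)\cup G_t(u_2)$, valid for small $t$.
\end{proof}

\step{The initial trace}
Let $\nu\ge0$ be a finite measure. Since $P_t\nu\le Ct^{-N/2}$, \eqref{A} shows that $e^{-t}P_t\nu$ is a subsolution for small $t$. Hence there is a solution $u_\nu\le P_t\nu$ with $u_\nu\ge e^{-t}P_t\nu$ for small $t$. The $L^1$ norm of a nonnegative subcaloric function bounded by $U$ is nonincreasing in time. It follows that $u_\nu$ is unique, and that it is increasing and subadditive in $\nu$. Clearly $d[u_\nu]=+\infty$.

Suppose that $0\le f_s\le Cs^{-N/2}$ are supported in a fixed ball and converge weakly to $\nu$ as $s\to0$. Then
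\begin{equation}\label{stab}
S_s[f_s]\to u_\nu .
\end{equation}
Indeed $P_{t-s}f_s\le Ct^{-N/2}$, so $S_s[f_s]$ lies between $e^{-t}P_{t-s}f_s$ and $P_{t-s}f_s$ for small $t$.

For a Radon measure $\mu\ge0$, let $u_\mu$ be the increasing limit of $u_{\chi_n\mu}$, where $\chi_n\uparrow1$ are continuous cut-off functions with $\chi_n=1$ on $B_n$. The map $\mu\mapsto u_\mu$ is again increasing and subadditive.

\begin{lemma}\label{L7}
Every solution $u\ne U$ has a Radon initial trace $\mu$. It satisfies $u\ge u_\mu$, and $u\le Ct^{-N/2}$ for small $t$, locally in $x$. If $\mu$ is a Radon measure and $u_\mu\ne U$, then the initial trace of $u_\mu$ is $\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{L6}, $\dist(0,G_t(u))\to\infty$. So $A(t,u)\le1$ on any given ball for small $t$. The function $\zeta=(n^2-|x|^2)_+^3$ satisfies $\Delta\zeta\ge-C\zeta$, so $e^{(C+1)t}\int u\zeta\,dx$ is nondecreasing for small $t$. Thus $u(\cdot,t)$ is bounded in $L^1_{loc}$ as $t\to0$. Consequently $\frac d{dt}\int u\varphi\,dx$ is bounded near $t=0$ for each $\varphi\in C_c^2$, and the trace exists.

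The local bound $Ct^{-N/2}$ follows from the mean value inequality for subcaloric functions. By \eqref{stab}, $u\ge S_s[\chi_nu(\cdot,s)]\to u_{\chi_n\mu}$, so $u\ge u_\mu$.

If $u_\mu\ne U$, the bound on $\frac d{dt}\int u_{\chi_n\mu}\varphi\,dx$ is uniform in $n$, because $u_{\chi_n\mu}\le u_\mu$. Letting $n\to\infty$ gives $|\int u_\mu(x,t)\varphi\,dx-\int\varphi\,d\mu|\le Ct$.
\end{proof}

Lemmas \ref{L6} and \ref{L7} prove Theorem \ref{T1}(I).

\step{A barrier and a Phragm\'en--Lindel\"of principle}
Let $\phi$ be $1$-Lipschitz and $\e>0$. Choose a mollification $\phi_\e$ with $|\phi_\e-\phi|\le\e$, $|\nabla\phi_\e|\le1$ and $|\Delta\phi_\e|\le C_0/\e$, where $C_0=C_0(N)$. The \emph{barrier associated with $(\phi,\e)$} is
$$Z=\exp\big(\Lambda(t)-p(t)\xi\big),\qquad\xi(x,t)=\phi_\e(x)+R(t)-C_0t/\e,\qquad 0<t<1 .$$

\begin{lemma}\label{L8}
The function $Z$ is supercaloric in $\{\xi>0\}$ and in $\{Z<U\}$. Let $K\ge1$, and let $w$ be subcaloric for $t\ge s$, with $0\le w\le U$. If $w\le KZ$ at time $s$, then $w\le KZ$ for $s\le t<1$.
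\end{lemma}

\begin{proof}
Since $\Lambda'=-p^2$ and $R'=-2p$,
$$\partial_tZ-\Delta Z=\Big(p^2(1-|\nabla\phi_\e|^2)+p\big(\Delta\phi_\e+C_0/\e\big)-p'\xi\Big)Z\ge-p'\xi Z .$$
Here $-p'$ is a nonnegative measure carried by $\mathcal C$. At a contact time, $Z<U$ implies $\xi>0$. This proves the first assertion.

Where $w>KZ$ we have $Z<U$. So $(w-KZ)_+$ is a bounded subcaloric function which vanishes at time $s$, and it vanishes afterwards.
\end{proof}

The next lemma rules out mass arriving from infinity through a region in which the equation is essentially linear. It imposes no growth condition on $Y$.

\begin{lemma}\label{L9}
Let $w,Y$ be continuous on $\R^N\times(0,\tau)$, with $0\le w\le\min(Y,U)$. Assume that $w$ is subcaloric and that $w(\cdot,t)\to0$ in $L^1_{loc}$ as $t\to0$. Assume also that, for some $\e>0$, the inequality $\partial_tY-\Delta Y+Y\ge0$ holds in an open set $O$ containing
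$$\{(x+y,t):\ w(x,t)>0,\ |y|\le\e\}.$$
Then $w=0$.
\end{lemma}

\begin{proof}
Suppose $w(x_0,t_0)>0$. Put $t_1=t_0/2$ and let $0<s<t_0/4$. Let $(X_t)_{t\le t_0}$ be Brownian motion with generator $\Delta$, run backward in time from $X_{t_0}=x_0$. Let $E_s$ be the event that $w(X_t,t)>0$ for all $t\in[s,t_0]$. The process $w(X_t,t)$, stopped when it vanishes, is a bounded submartingale. Hence, for every $m>0$,
\begin{equation}\label{sub}
w(x_0,t_0)\le U(t_1)\,\mathbb P(|X_{t_1}|>m)+\mathbb E\big[w(X_s,s);\,E_s,\ |X_{t_1}|\le m\big].
\end{equation}

Let $\Psi(X)$ equal $Y(X_s,s)$ if $(X_t,t)\in O$ for all $t\in[s,t_0]$, and $0$ otherwise. Since $e^tY$ is nonnegative and supercaloric in $O$, we have $\mathbb E\Psi(X)\le e^{t_0}Y(x_0,t_0)$.

Let $\chi$ be the piecewise affine function with $\chi(s)=\chi(t_0)=0$ and $\chi(t_1)=1$. For a unit vector $e$, the Cameron--Martin formula reads $\mathbb E\Psi(X)=\mathbb E[\Psi(X+\e\chi e)D_e]$, where
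$$\ln D_e=\frac\e2\,e\cdot\Big(\frac{X_s-X_{t_1}}{t_1-s}+\frac{x_0-X_{t_1}}{t_0-t_1}\Big)-\frac{\e^2}4\Big(\frac1{t_1-s}+\frac1{t_0-t_1}\Big).$$
On $E_s$ the shifted path stays in $O$ and has the same end point, so $\Psi(X+\e\chi e)\ge w(X_s,s)$. If $|X_{t_1}|\le m$ and $|X_s|>n$, one of the $2N$ vectors $e=\pm e_i$ satisfies $e\cdot X_s\ge n/\sqrt N$. For this vector $D_e\ge c\exp(\e n/(t_0\sqrt N))$, with $c>0$ independent of $n$ and $s$. Summing over the $2N$ vectors, we bound the last term of \eqref{sub} by
$$Ce^{-\e n/(t_0\sqrt N)}+(4\pi(t_0-s))^{-N/2}\int_{|x|\le n}w(x,s)\,dx,$$
with $C$ independent of $n$ and $s$. Let $s\to0$, then $n\to\infty$, then $m\to\infty$. We get $w(x_0,t_0)=0$, a contradiction.
\end{proof}

\step{Comparison}
Call a pair of solutions $u_1,u_2\ne U$ \emph{ordered} if $\mu_1\le\mu_2$ and $d_1\ge d_2$, where $\mu_i=\mu[u_i]$ and $d_i=d[u_i]$.

\begin{lemma}\label{L10}
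Every ordered pair satisfies $u_1\le(4N+1)u_2$.
\end{lemma}

\begin{proof}
The function $v=(u_1-u_2)_+$ is subcaloric. By Lemma \ref{L7}, $u_1$ and $u_2$ are both above $u_{\mu_1}$, and $u_{\mu_1}$ has trace $\mu_1$. So $v\le u_1-u_{\mu_1}$, and $v(\cdot,t)\to0$ in $L^1_{loc}$.

\smallskip\noindent\emph{Step 1.} We prove that, with $C_1=C_0+4$ and for small $t$,
\begin{equation}\label{up}
v(x,t)\le\exp\Big(\Lambda(t)-p(t)\big(d_1(x)+R(t)-C_1\sqrt t\big)\Big).
\end{equation}
For small $\delta$ the function
$$\phi^\delta(x)=\min\Big\{\frac1\delta,\ \inf_{t\le\delta}\big(\dist(x,G_t(u_1))-R(t)\big)\Big\}$$
is finite and $1$-Lipschitz, and it increases to $d_1$ as $\delta\downarrow0$. If $(x,t)$ belongs to the open set $O=\{\phi^\delta+R>0,\ t<\delta\}$, then $x\notin G_t(u_1)$. Hence $u_1<e^\Lambda$ and $\partial_tu_1-\Delta u_1+u_1\ge0$ in $O$.

Let $Z$ be the barrier associated with $(\phi^\delta-3\e,\e)$. Where $\xi\ge0$ we have $\phi^\delta+R\ge2\e$. For $t<\delta$, define $w=(v-Z)_+$ on $\{\xi>0\}$ and $w=0$ elsewhere. On $\{\xi=0\}$ we have $v<e^\Lambda=Z$, so $w$ is continuous and subcaloric. Lemma \ref{L9} with $Y=u_1$ gives $w=0$.

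At a contact time $s<\delta$ we also have $v\le U\le Z$ on $\{\xi\le0\}$. So $v\le Z$ on all of $\R^N$ at that time. By Lemma \ref{L8}, and since $s$ is arbitrarily small, $v\le Z$ for $0<t<1$. Now $\xi\ge\phi^\delta+R-4\e-C_0t/\e$. Letting $\delta\to0$ and then choosing $\e=\sqrt t$ gives \eqref{up}.

If $d_1=+\infty$, then $v=0$ and the lemma is proved. Otherwise $d_1$ and $d_2$ are both finite.

\smallskip\noindent\emph{Step 2.} Fix $\e>0$, and let $Z$ now be the barrier associated with $(d_1-2\e,\e)$. We work for $t<\tau_\e$, with $\tau_\e$ so small that $C_1\sqrt t$, $C_0t/\e$ and $\eta(t)$ are at most $\e$. Then
$$d_1+R-4\e\le\xi\le d_1+R-\e,$$
and $v\le Z$ by \eqref{up}.

Let $y_1,\dots,y_{2N}$ be the vectors $\pm7\sqrt N\e\,e_j$, and consider the supersolution
$$\bar u(x,t)=2\sum_{i=1}^{2N}u_2(x+y_i,t).$$
Let $\Omega=\{d_1+R>6\e\}$. If $(x,t)\notin\Omega$, then $d_2(x)+R(t)\le6\e$. By \eqref{supp}, some $y_i$ satisfies $d_2(x+y_i)+R(t)\le-\e$. By \eqref{low}, $x+y_i\in F_t(u_2)$. Hence $\bar u\ge e^\Lambda$ outside $\Omega$.

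On the spatial $\e$-neighbourhood of $\overline\Omega$ we have $\xi\ge\e$. In particular $v\le Z<e^\Lambda\le\bar u$ on $\partial\Omega$. Define $w=(u_1-u_2-\bar u)_+$ in $\Omega$ and $w=0$ elsewhere. Then $w$ is continuous and subcaloric, and $w\le v\le Z$. Lemma \ref{L9} with $Y=Z$ and $O=\{\xi>0\}$ gives $w=0$.

At contact times, $u_1\le U=e^\Lambda\le\bar u$ outside $\Omega$. So $u_1\le u_2+\bar u$ on $\R^N$ at arbitrarily small times, and therefore in $Q$. Letting $\e\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(II)]
Necessity is clear. For sufficiency, let $K\in[1,4N+1]$ be the least constant such that $u_1\le Ku_2$ for all ordered pairs. Take an ordered pair, put $\delta=1/(4N+1)$, and set
$$w=(1+\delta)u_2-\delta u_1 .$$
Then $\delta u_2\le w\le2u_2$. Since $u_2$ is a convex combination of $w$ and $u_1$, we have $g(w)\ge(1+\delta)g(u_2)-\delta g(u_1)$, so $w$ is a supersolution.

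The solution $u_3=\lim_{s\to0}S_s[w(\cdot,s)]$ satisfies $\delta u_2\le u_3\le w$. By Lemma \ref{L6}, $d[u_3]=d_2$, and in particular $u_3\ne U$. The trace of $w$ is $\nu=\mu_2+\delta(\mu_2-\mu_1)\ge\mu_1$. Applying \eqref{stab} to $\chi_nw(\cdot,s)$ gives $u_3\ge u_\nu$, so $\mu[u_3]\ge\mu_1$.

Thus $(u_1,u_3)$ is an ordered pair, and $u_1\le Ku_3\le Kw$. This means that
$$u_1\le\frac{K(1+\delta)}{1+\delta K}\,u_2 .$$
The minimality of $K$ forces $K=1$.
\end{proof}

\step{Existence}
We construct the solutions with zero trace, and then compute the front created by a measure.

\begin{lemma}\label{L11}
For every $d\in\D$ there is a solution $v_d$ with $d[v_d]=d$ which tends to $0$ locally uniformly as $t\to0$.
\end{lemma}

\begin{proof}
If $d=+\infty$, take $v_d=0$. Otherwise, for a small contact time $s$, put
$$v^s=S_s\Big[U(s)\min\big\{1,e^{-p(s)(d+R(s))}\big\}\Big].$$
At time $s$ this function lies below the barrier associated with $(d-\e,\e)$, for every $\e>0$. Lemma \ref{L8} and the choice $\e=\sqrt t$ give
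\begin{equation}\label{upd}
v^s\le\exp\Big(\Lambda-p\,\big(d+R-C_1\sqrt t\big)\Big)\qquad\text{for }s\le t<1 .
\end{equation}

Fix $x$, take $e$ as in \eqref{supp}, and let $x_0=x+(d(x)+R(s))e$. On the half-space $\{y:(y-x_0)\cdot e\ge0\}$ we have $d+R(s)\le0$, so $v^s(\cdot,s)=U(s)$ there. As $v^s/U$ is supercaloric, $v^s(x_0,\cdot)\ge U/2$ at all later times. Apply Lemma \ref{L5} from the time $s'=s+2s^{\kappa+1}$. Since $R(s)-R(s')\to0$, we obtain, for fixed $t\le\tau$ and $s\to0$,
$$\dist(x,F_t(v^s))\le\big(d(x)+R(t)+\eta(t)+o(1)\big)_+ .$$

Let $v_d$ be a limit of $v^s$ along a sequence $s\to0$. The last inequality gives $d[v_d]\le d$. By \eqref{upd}, $F_t(v_d)\subset\{d+R(t)\le C_1\sqrt t+(\ln2)/p(t)\}$. Since $d$ is $1$-Lipschitz, this gives $d[v_d]\ge d$.

Finally, $\Lambda(t)=\Lambda(1)+\int_t^1p^2\le\Lambda(1)+p(t)R(t)/2$ and $R(t)\to\infty$. So the right-hand side of \eqref{upd} tends to $0$ locally uniformly as $t\to0$.
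\end{proof}

\begin{lemma}\label{L12}
For every Radon measure $\mu\ge0$ we have $d[u_\mu]=d_\mu$.
\end{lemma}

\begin{proof}
By translation it suffices to consider $x=0$. We write $B_\rho=B_\rho(0)$.

\smallskip\noindent\emph{Step 1: $d[u_\mu](0)\le d_\mu(0)$.} Let $b>d_\mu(0)$ be real. There are arbitrarily large $\rho$ with $\Theta(\ln\mu(B_\rho))>\rho-b$. For such $\rho$ choose $t_1$ with $R(t_1)+2t_1p_1=\rho-b$, where $p_1=p(t_1)$, and put $\ell_1=\Lambda(t_1)+t_1p_1^2$. Then $\mu(B_\rho)\ge e^{\ell_1}$, and $t_1\to0$ as $\rho\to\infty$. By \eqref{poly}, $\rho\le t_1^{-\kappa}$ and $\ell_1\le2t_1^{-\kappa}$.

Put $m=2\kappa/\alpha$ and $s=t_1^m$. Cover $B_\rho$ by balls of radius $\sqrt s$. We find a point $y$ with $|y|\le\rho$, and a measure $\nu\le\mu$ carried by $B_{\sqrt s}(y)$, of total mass $t_1^Ce^{\ell_1}$, where $C>0$ does not depend on $\rho$. For $t\le s$ we have $\ell_1\le2t^{-\alpha/2}$, so $P_t\nu\le U(t)e^{-t^{-\alpha/2}}$. By \eqref{A}, $e^{-t}P_t\nu$ is a subsolution on $(0,s]$. Hence
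$$u_\mu(y,s)\ge e^{-s}P_s\nu(y)\ge t_1^Ce^{\ell_1}.$$

Fix a small $t_2$, independent of $\rho$. Let $\psi(t)=\ell_1-p_1^2t$ on $[s,t_1]$, which is the tangent to $\Lambda$ at $t_1$, and let $\psi=\Lambda$ on $[t_1,t_2]$. This function satisfies the hypotheses of Lemma \ref{L4} with $\beta=\alpha/m$. Also $\psi(s)\le\ell_1$ and $\psi(s)^{1/4}\ge t_1^{-\alpha/4}$, so $\ln u_\mu(y,s)\ge\psi(s)-\psi(s)^{1/4}$ for large $\rho$. We have
$$2\int_s^{t_2}\sqrt{-\psi'}\,dt=\rho-b-R(t_2)-2p_1s,\qquad p_1s\to0\ \text{ as }\rho\to\infty .$$
Lemma \ref{L4} with $k=1$ therefore gives, as $\rho\to\infty$,
$$\dist(0,G_{t_2}(u_\mu))\le\big(b+R(t_2)+Ct_2^{1/4}\big)_+ .$$
Letting $t_2\to0$, we get $d[u_\mu](0)\le b$.

\smallskip\noindent\emph{Step 2: $d[u_\mu](0)\ge d_\mu(0)$.} Let $b<d_\mu(0)$ be real, and let $\e>0$. For large $j$ choose $t_j$ with
$$R(t_j)+2t_jp_j=(j+1)\e-b,\qquad p_j=p(t_j).$$
The sequence $t_j$ decreases to $0$. Let $\nu_j$ be the restriction of $\mu$ to $\{j\e\le|y|<(j+1)\e\}$. By the choice of $b$, its mass is at most $\exp(\Lambda(t_j)+t_jp_j^2)$. The inequality $|x-y|^2/4t\ge p_j(|y|-|x|)-p_j^2t$ gives
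$$u_{\nu_j}(x,t_j)\le P_{t_j}\nu_j(x)\le t_j^{-N/2}\exp\Big(\Lambda(t_j)-p_j\big(b-\e-|x|+R(t_j)\big)\Big).$$

Let $Z$ be the barrier associated with $(b-3\e-|x|,\e)$. We have $p_j\ge t_j^{-\alpha/2}$ and $4p_j\ge j\e-b$. So, for large $j$,
$$u_{\nu_j}(\cdot,t_j)\le t_j^{-N/2}e^{-\e p_j}Z(\cdot,t_j)\le j^{-2}Z(\cdot,t_j).$$
Subadditivity and Lemma \ref{L8} now give, by descending induction on $j$,
$$u_{\nu_j+\dots+\nu_n}\le\Big(1+\sum_{i=j}^ni^{-2}\Big)Z\qquad\text{for }t_j\le t<1 .$$
Let $u^j$ be the solution $u_{\nu}$ for $\nu=\sum_{i\ge j}\nu_i$. Letting $n\to\infty$, we get $u^j\le3Z$ for $t_j\le t<1$.

The measure $\mu-\sum_{i\ge j}\nu_i$ is finite. By subadditivity and Lemma \ref{L6}, $d[u^j]=d[u_\mu]$. Fix a small $t$ and take $j$ with $t_j<t$. On $F_t(u^j)$ we have $\xi\le(\ln6)/p(t)$, so
$$\dist(0,F_t(u^j))\ge b-5\e+R(t)>0 .$$
By \eqref{low}, $d[u_\mu](0)\ge b-5\e-\eta(t)$. Let $t\to0$ and $\e\to0$.
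\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(III)]
The map is injective by (II). If $u\ne U$ has trace $\mu$, then $u\ge u_\mu$, so $d[u]\le d_\mu$ by Lemma \ref{L12}.

Conversely, let $d\in\D$ and $d\le d_\mu$. Then $d_\mu>-\infty$, so $u_\mu\ne U$ and $u_\mu$ has trace $\mu$. Take a solution $u$ between the subsolution $\max(u_\mu,v_d)$ and the supersolution $u_\mu+v_d$. Its trace is $\mu$. By Lemma \ref{L6}, $d[u]=\min(d_\mu,d)=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(I) Here $R(0+)<\infty$. Lemma \ref{L8} does not use \eqref{Dini}. Let $Z$ be the barrier associated with $(n-|x|,1)$. Outside a ball depending only on $n$ we have $\xi\le0$, so $Z\ge U$ there at contact times. On that ball $u\le\delta$ for small $t$, for any given $\delta>0$. Thus $(u-\delta)_+\le Z$ at all small contact times, and hence for $0<t<1$. Letting $n\to\infty$ and $\delta\to0$ gives $u=0$.

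(II) The first assertion follows from Theorem \ref{T1} and Lemma \ref{L11}. By Lemmas \ref{L6} and \ref{L12}, $d_\mu$ is either identically $-\infty$ or an element of $\D$. The second case occurs exactly when the stated supremum is finite. In that case the set $\{d\in\D:d\le d_\mu\}$ is infinite: it is all of $\D$ if $d_\mu=+\infty$, and otherwise it contains $d_\mu-b$ for every $b\ge0$.
\end{proof}

\step{The examples}
For the first family in \eqref{ex}, the monotonicity of $\omega$ gives $h(s)\ge ch(t)$ for $t-t^2\le s\le t$. So $ct^2h\le H\le th$. Hence
$$a=\frac{h}{(q-1)H}\le Ct^{-2},\qquad (q-1)L=\frac{\omega(t)}t+O\big(\ln(1/t)\big).$$
For the second family, $h(s)\ge ch(t)$ for $t-t^2e^{-\omega(t)/t}\le s\le t$, so $ct^2e^{-\omega(t)/t}h\le H\le th$. Here $U=\ln(1/H)+o(1)$. Hence $L=\omega(t)/t+O(1)$ and $a\le Ch/(HU)\le Ct^{-2}$. This proves the claims made after \eqref{ex}.

\begin{proof}[Proof of Corollary \ref{C3}]
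The function $h$ is log-concave, hence so is $H$, and $\Lambda=L$. Since $H=\sigma^{-1}t^2h\,(1+O(t))$, we have $p=c/(2t)+O(1)$. Therefore $R(t)+c\ln t$ converges, and $\Lambda+tp^2\sim c^2/(2t)$. It follows that $\Theta(\ell)-c\ln\ell$ has a finite limit as $\ell\to\infty$. Theorem \ref{T2}(II) gives the result.
\end{proof}

\end{document}
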